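\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[sort]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Bad}{\operatorname{Bad}}

\title{The Price of Nonbossiness Is Unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A deterministic mechanism cannot be manipulated by agents with hidden secondary goals exactly when it is truthful and nonbossy. For a single item, the individually rational mechanisms of this kind are the sequential posted-price mechanisms, which secure a constant fraction of the optimal welfare and revenue when values are independent. We show that no constant guarantee is possible under general downward-closed feasibility constraints. There are environments with $n$ agents and i.i.d.\ values in which every truthful, individually rational and nonbossy mechanism loses a factor of $\Omega(\log\log n/\log\log\log n)$ in both welfare and revenue. Nonbossy mechanisms need not be clock auctions, so the recent lower bound for clock auctions does not cover them. Our proof recovers the sequential structure it needs from nonbossiness itself.
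\end{abstract}

\section{Introduction}

The loser of a second-price auction sets the winner's payment. A loser who likes or dislikes the winner, however slightly, therefore has a reason to lie. \citet{psz} model such motives as hidden secondary goals, which matter to an agent only when its own allocation and payment are unaffected. They prove that a mechanism withstands all such goals if and only if it is truthful in the usual sense and \emph{nonbossy}: no agent can change what happens to others without changing what happens to itself.

With one item, this robustness is cheap. The individually rational mechanisms that have it are the sequential posted-price mechanisms \citep{psz}, and these lose only a constant factor when values are independent \citep{chms}. With richer constraints, nonbossy mechanisms can do much more than post prices one at a time. Suppose, for example, that the agents form disjoint groups, only one group may be served, and each value is $0$ or $1$. Posted prices can then lose a factor of $\Omega(\log n/\log\log n)$ \citep{bik,rubinstein}. Yet it is nonbossy, and optimal, to offer everyone the price $1$ and then serve the first group with the most acceptances.

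\citet{psz} describe all nonbossy single-parameter mechanisms as decision lists with exceptions. These lists can be exponentially long, and their exceptions can form cycles. The description does not tell a designer how much must be given up by using one. We ask:
\begin{quote}
\em Can mechanisms that are robust to secondary goals always obtain a constant fraction of the optimal welfare, or of the optimal revenue?
\end{quote}

\subsection{Our Results}

\paragraph{No constant approximation.}
The answer is no, even for downward-closed constraints and a known i.i.d.\ prior. Theorem~\ref{thm:main} gives an environment in which the \emph{revenue} of an ordinary truthful auction exceeds the \emph{welfare} of every truthful, individually rational and nonbossy mechanism by a factor of $\Omega(\log\log n/\log\log\log n)$. The bound places no limit on computation and extends to lotteries over such mechanisms. To our knowledge, it is the first super-constant lower bound for this class in downward-closed environments with independent values.

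\paragraph{Sequential structure from nonbossiness.}
In a clock auction, testing whether an agent will pay a high price forfeits the chance to serve that agent at a low one. A nonbossy mechanism sees all reports at once and performs no tests. We show that, on our instance, it faces the same trade-off. To any such mechanism we attach a procedure that discovers its high-priced winners by querying agents, and we prove that the queried agents almost never win at lower prices.

The reason is as follows. Suppose an agent wins at a high price in one outcome and at a lower price in a weaker outcome. Raising a winner's value changes nothing, so the first outcome must displace the second even without this agent's high value. If nearly all high-priced winners were dispensable in this way, a few high values would suffice to displace a typical outcome. But almost every profile contains such a set of high values.

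\paragraph{What remains open.}
We do not obtain a tight bound. It is nonbossy to offer everyone one price and serve a largest feasible set of accepting agents, with ties broken by a fixed order. The usual bucketing of values (see, e.g., \citealp{rubinstein}) shows that the best such price gives an $O(\log n)$ approximation to welfare. The true factor lies between this and our lower bound.

\subsection{Related Work}

\paragraph{Nonbossy mechanisms.}
Nonbossiness was introduced by \citet{ss} and is surveyed by \citet{thomson}. We use the model of \citet{psz}. Part (c) of Lemma~\ref{lem:prices} is the argument behind their consistency lemma, and it is our only use of nonbossiness. The property is closely related to group strategyproofness \citep{papai}. In this model a bossy agent can always help some other agent at no cost to itself. Our bound therefore also covers truthful, individually rational mechanisms in which no pair of agents can make one member better off without harming the other.

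\paragraph{Clock auctions.}
\citet{fggs} give Bayesian approximation guarantees for the clock auctions of \citet{ms}. The work closest to ours is by \citet{clock}. They show that the optimal factor for clock auctions is $\Theta(\log n/\log\log n)$. Their lower bound holds for i.i.d.\ values and extends to obviously strategyproof mechanisms \citep{li} that are individually rational and make no payments to agents. We use their tree of nested random sets, and their idea that few nodes of the tree can be exceptional for any one set of queried agents. Our parameters differ from theirs: we need the winners to be a tiny fraction of the available agents of the same value. Their bound is larger than ours, but it does not cover nonbossy mechanisms (Example~\ref{ex:cycle}). The difference between the two classes resembles that between decision trees and partitions of the cube into subcubes \citep{gpw1}.

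\paragraph{Combinatorial tools.}
Splitting a distribution into spread parts is a standard device in lifting theorems \citep{gpw2} and sunflower bounds \citep{alwz}. The latter also use Janson's inequality to find members of spread families. We rank outcomes by a median order of a tournament (see \citealp{ht}).

\section{Preliminaries}

\subsection{Environments and Mechanisms}

There are $n$ agents, and agent $i$ has a value $v_i\ge0$ for being served. An environment is a family $\cO$ of subsets of $[n]$ that is closed under taking subsets. A mechanism is deterministic. It maps a profile $v$ to a served set $f(v)\in\cO$ and nonnegative payments $p(v)$. Utilities are quasi-linear. As in \citet{psz}, a type also says whether the agent prefers to be served when its value equals the price. All types in our prior do.

\begin{definition}[PIC, IR and NB]
A mechanism is \emph{primarily incentive compatible} (PIC) if no agent can obtain an allocation and payment that it prefers by misreporting. It is \emph{individually rational} (IR) if truthful agents have nonnegative utility. It is \emph{nonbossy} (NB) if every change in one agent's report that preserves that agent's allocation and payment also preserves $f$ and $p$.
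\end{definition}

Vectors are compared coordinatewise. We write $u\vee v$ for the coordinatewise maximum, $\supp v$ for the set of positive coordinates, and $|v|$ for the sum of the coordinates. The \emph{density} of a set $D$ in a set $S$ is $|D\cap S|/|S|$.

\subsection{Probabilistic Inequalities}

Besides standard Chernoff bounds, we use two results.

\paragraph{Talagrand's inequality \citep{talagrand}.}
Let $y$ have independent coordinates and let $B$ be a set of vectors. Put $d(y,B)=\sup_\alpha\inf_{y'\in B}\sum_{i:y_i\ne y_i'}\alpha_i$, where $\alpha\ge 0$ ranges over Euclidean unit vectors. Then $\Pr[y\in B]\cdot\Pr[d(y,B)\ge t]\le e^{-t^2/4}$.

\paragraph{Janson's inequality \citep{janson}.}
Let $H$ contain each element of a finite set independently with probability $q$. Let $K,K'$ be independent samples from a distribution $\rho$ on nonempty subsets, and put $\Delta=\E[q^{-|K\cap K'|}\mathbf 1\{K\cap K'\ne\emptyset\}]$. Then $H$ contains no set in the support of $\rho$ with probability at most $e^{-1/(2\Delta)}$. (Apply the usual statement to multisets whose multiplicities approach the proportions $\rho(K)q^{-|K|}$.)

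\section{The Lower Bound}

\begin{theorem}[Price of Nonbossiness]\label{thm:main}
For every sufficiently large $n$ there are a downward-closed environment with $n$ agents and a finitely supported distribution with the following property. When values are drawn i.i.d.\ from the distribution, some PIC and IR mechanism has expected revenue
\[
\Omega\!\left(\frac{\log\log n}{\log\log\log n}\right)
\]
times the expected welfare of every PIC, IR and NB mechanism.
\end{theorem}

Revenue is at most welfare under IR, so the gap holds for each objective separately. The next example shows why the theorem does not follow from results on clock auctions.

\begin{example}\label{ex:cycle}
Three agents sit on a directed cycle, and every set is feasible. Call an agent \emph{eager} if it accepts the price $2$. If all three are eager, serve them at price $2$. If none is, serve nobody. Otherwise, exactly one eager agent has a predecessor who is not eager. Serve that agent at price $2$, and offer its successor the service for free.

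An agent receives the free offer exactly when its predecessor is eager and its successor is not, and then its report does not affect the others. In every other case it faces the price $2$, and its report matters only through whether it is served. So the mechanism is PIC, IR and NB. Now let values lie in $\{1,3\}$. In any sequential implementation, the first agent to reveal its value may face the price $2$ after telling the truth, and may be served for free after lying. So the mechanism is not obviously strategyproof, and in particular it is not a clock auction.
\end{example}

\subsection{The Environment}

Let $L$ be a sufficiently large integer. For $1\le j\le L$, put
\[
\lambda_j=2^{Lj},\qquad \ell_j=\lambda_j\ln L,\qquad k=2^{L(L+1)},\qquad \eps=k^{-L},\qquad n=\eps^{-2L},
\]
and let $\ell_0=0$. An agent has value $w_j=1/\lambda_j$ with probability $\pi_j=\lambda_j/(\eps^jn)$, and value $0$ with the remaining probability. From now on, profiles have entries in the \emph{grid} $\{w_1,\dots,w_L,0\}$.

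The environment is given by a random tree of depth $L$ whose nodes are sets of agents. The root is $[n]$. A node at depth $j-1$ has $e^{\ell_j}=L^{\lambda_j}$ children, and each child retains each agent of its parent independently with probability $\eps$. A set is feasible if it is contained in a leaf. A node at depth $j$ has $\lambda_j$ agents of value $w_j$ in expectation, and choosing well among siblings multiplies this number by order $\log L/\log\log L$.

The analysis also uses
\[
s_j=\lceil 10\ell_j/\ln(1/\eps)\rceil,\qquad \mu=L^{-1/2},\qquad N=\lceil n^{2\ln n}\rceil .
\]
We have $\ln k=\Theta(L^2)$, $\ln n=\Theta(L^4)$, $\ln N=\Theta(L^8)$ and $s_j=\Theta(\ell_j/L^3)$. The quantities $\ell_1$, $\ell_{j+1}/\ell_j$ and $k/\ell_L$ are exponential in $L$, so they dominate every polynomial in $L$. There are at most $e^{2\ell_j}$ nodes at depth at most $j$.

Let $Y_j$ be the largest number of agents of value at least $w_j$ in a node at depth $j$.

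\begin{definition}[Typical Profiles]
A profile is \emph{typical} if the following hold for all $j$.
\begin{itemize}
\item[(V1)] $Y_j\le3\ell_j$.
\item[(V2)] Two distinct nodes at depth $j$ share fewer than $s_j$ agents of value $w_j$.
\item[(V3)] A node at depth $d<j$ has at most $4\lambda_j\eps^{d-j}$ agents of value at least $w_j$.
\end{itemize}
\end{definition}

\begin{lemma}[A Good Tree]\label{lem:tree}
Some realization of the tree has the following properties. In (T2)--(T4), $R$ is any node at depth $j-1$, where $1\le j\le L$.
\begin{itemize}
\item[(T1)] Every node at depth $d$ has between $\eps^dn/2$ and $2\eps^dn$ agents.
\item[(T2)] Any $s_j$ agents lie together in at most $N$ children of $R$.
\item[(T3)] For any set $D$, all but at most $N$ children of $R$ are \emph{balanced for $D$}. This means that the density of $D$ in the child, and in each of its descendants, is within $\mu$ of the density of $D$ in $R$.
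\item[(T4)] Let $j'>j$ and $\eta=\eps^{j'-j+1}$, and let $V\subseteq R$ have at most $k/\eta$ agents. Give each $x\in V$ a list made of at most $k^{14}$ agents of $R\setminus\{x\}$ and any number of sets of at most $\ln n$ agents. Let $\Bad(R',A)$ be the set of $x\in V$ whose list has an agent in $R'$ or a set contained in $A$. Then all but at most $N$ children $R'$ of $R$ have this property: whenever $|A|\le3\ell_j$ and $|\Bad(R',A)|\le k^{-9}/\eta$, every descendant of $R'$ at depth $j'$ has at most $\lambda_{j'}/L$ agents of $\Bad(R',A)$.
\item[(T5)] A random profile is typical with probability at least $1-L^{-2}$, and $\E\sum_jw_j(Y_j-3\ell_j)^+\le1$. The expected optimal welfare is at least $L\ln L/(8\ln\ln L)$.
\end{itemize}
\end{lemma}

We fix such a tree from now on.\footnote{Proofs that are omitted or only sketched in the main text are given in full in Appendix~\ref{sec:omitted}.}

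\subsection{Price Vectors}

For a PIC and IR mechanism, let $\ph(v)$ be the vector $p(v)$ with each entry rounded up to the grid. We call $\ph(v)$ a \emph{price vector}, and we also regard it as a profile.

\begin{lemma}\label{lem:prices}
For every PIC and IR mechanism:
\begin{itemize}
\item[(a)] $\ph(v)\le v$, and $\supp\ph(v)$ is contained in a leaf.
\item[(b)] The expected welfare is at most $2\,\E|\ph(v)|+4$.
\item[(c)] Suppose the mechanism is also NB and $\ph(v)=m$. If $u\ge m$, and $u_i\le v_i$ for all $i\notin\supp m$, then $\ph(u)=m$. In particular, this holds whenever $m\le u\le v$.
\end{itemize}
\end{lemma}
\begin{proof}
By IR, unserved agents pay nothing and served agents pay at most their values. This gives (a). By PIC, each agent faces a price, possibly infinite, that depends only on the other reports. It is served exactly when its value reaches that price.

For (b), fix the other reports. If agent $i$'s price rounds up to $w_j$, it contributes $\sum_{d\le j}w_d\pi_d\le2w_j\pi_j$ to the expected welfare, which is at most twice the conditional expectation of $\ph_i$. If its price is $0$, it is served and contributes at most $2w_L\pi_L=2/(\eps^Ln)$. By (T1), at most $2\eps^Ln$ agents are served.

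For (c), pass from $v$ to $u$ one agent at a time. A served agent keeps a value of at least its price, and an unserved agent's value does not increase. So the agent's own allocation and payment do not change, and by NB nothing else does.
\end{proof}

\section{Exploring a Nonbossy Mechanism}

Fix a PIC, IR and NB mechanism. For each price vector $m$, fix a leaf containing $\supp m$, and let $R_d(m)$ be its ancestor at depth $d$. By (V1), the price vector of a typical profile has support of size at most $k$.

Fix a level $j\le L-1$, and write $\lambda=\lambda_j$, $s=s_j$ and $R(m)=R_j(m)$. We define a procedure that gradually reveals which agents have value $w_j$. It is a tool of the analysis and is not part of the mechanism.

\subsection{Contexts and Spread Distributions}

Let $D$ be a set of \emph{revealed} agents. The \emph{context} $v^-$ of a profile $v$ is obtained by replacing $w_j$ with $w_{j+1}$ at all agents outside $D$. An agent outside $D$ is \emph{hidden} if its entry in the context is $w_{j+1}$, and a hidden agent is \emph{high} if its value is $w_j$. The context of a random profile has independent coordinates. Given the context, hidden agents are high independently with probability
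\[
q=\frac{\pi_j}{\pi_j+\pi_{j+1}}\le\frac{\eps\lambda_j}{\lambda_{j+1}}.
\]
By (V3), in the context of a typical profile each node at depth $j$ has at most $4\lambda/q$ hidden agents. For a price vector $m$, put $A(m)=\{i\notin D:m_i=w_j\}$.

\begin{definition}[Features and Spread]
Let $E$ be a set of \emph{exempt} agents and let $\theta>0$. There are two kinds of \emph{features}.
\begin{itemize}
\item An agent $i\notin E$ is a feature of $\theta$-weight $\theta$. A price vector $m$ has it if $i\in R(m)$.
\item A set $J$ of agents outside $D$, with $1\le|J|\le s$, is a feature of $\theta$-weight $(\theta q)^{|J|}$. A price vector $m$ has it if $J\subseteq A(m)$.
\end{itemize}
A distribution on price vectors is \emph{$(\theta,E)$-spread} if each feature has probability at most its $\theta$-weight.
\end{definition}

Conditioning on an event of probability at least $1/c$ makes a $(\theta,E)$-spread distribution $(c\theta,E)$-spread. A profile has a feature if its price vector does. Given a measure and a threshold for each feature, \emph{peeling} is the following process. While the remaining elements with some feature have mass at least that feature's threshold, take the first such feature in a fixed order and remove those elements. What is left is the \emph{remainder}.

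\subsection{The Procedure}

The \emph{exploration of level $j$} assigns a sequence of states to each typical profile $v$. A state $h$ records the moves made so far, and $\cP_h$ is the set of typical profiles that reach it. The state determines a node $R$, a revealed set $D\subseteq R$, a \emph{core} $Z\subseteq D$ and a \emph{dead set} $F\subseteq D$. It also records the values of the core agents, as a profile $z$ that vanishes outside $Z$.

Initially $R=R_{j-1}(\ph(v))$, both $Z$ and $D$ consist of the agents of $R$ with value above $w_j$, and $F=\emptyset$. Thus, at every state, the agents of $A(\ph(v))$ are high. We begin with a pinning step.

\paragraph{Pinning step.}
For each context $y$, peel the distribution of $v$ given $\cP_h$ and $y$. Use the $k^{-30}$-weights as thresholds, with $Z$ exempt.
\begin{itemize}
\item If $v$ is removed with some feature, record the feature and \emph{pin} its agents: add them to $Z$ and $D$, and record their values. They all lie in $R(\ph(v))$. If at least $s$ agents have now been pinned in total, the exploration \emph{succeeds} and stops. Otherwise, take another pinning step.
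\item If $v$ is in the remainder and the remainder has mass less than $1/k$, the exploration \emph{fails}.
\item Otherwise, record that $v$ is in the remainder and take a ranking step.
\end{itemize}

\paragraph{Ranking step.}
Let $h$ be the current state. Fail if $\Pr[\cP_h]<e^{-k}$. Otherwise, let $\nu$ be the distribution of $\ph(v)$ given $\cP_h$, and let $\nu_y$ be its distribution given $\cP_h$ and the context $y$. Each $\nu_y$ is $(k^{-29},Z)$-spread, and hence so is $\nu$. In particular, the atoms of $\nu$ are at most $k^{-29}$, because $R(m)$ always contains an agent outside $Z$.

Say that $m$ \emph{displaces} $m'$ if $\ph(m\vee m'\vee z)\ne m'$. Of two distinct price vectors, at least one displaces the other. Fix a tournament on the support of $\nu$ in which $m\to m'$ only if $m$ displaces $m'$. Order its vertices so as to maximize the sum of $\nu(m)\nu(m')$ over arcs $m\to m'$ with $m$ before $m'$. Cut this order into $L^{10}$ intervals, called \emph{windows}, each of mass between $L^{-10}/2$ and $2L^{-10}$. Number them from the end, so that window $1$ comes last.

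For $E\supseteq Z$, call a subset $W$ of the support of $\nu$ \emph{$E$-rich} if, with probability at least $e^{-2k}$, the context $y$ of a random profile admits a $(k^{-10},E)$-spread distribution on $\{m\in W:m^-\le y\}$. Let $W(x,t)$ be the set of $m$ in windows $3,\dots,t$ with $0<m_x<w_j$, and put
\[
C_t=\{x\in R\setminus Z: W(x,t)\text{ is }(Z\cup\{x\})\text{-rich}\}.
\]
These are the agents who win at a lower price in a rich family of price vectors ranked no higher than window $t$. The sets $C_t$ increase with $t$, and $C_1=C_2=\emptyset$.

Suppose $\ph(v)$ lies in window $t$. Fail if $t\le2$, if $|C_t\setminus C_{t-2}|>|R|/L^4$, or if $|A(\ph(v))\setminus C_{t-2}|<s$. Otherwise, record $t$, add $R\setminus C_{t-2}$ to $D$, add $R\setminus C_t$ to $F$, and take a pinning step.

\subsection{Properties of the Procedure}

The heart of the argument is that the last test in a ranking step rarely fails. We prove this in Section~\ref{sec:collapse}.

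\begin{lemma}[Collapse Lemma]\label{lem:collapse}
At a ranking step with $\Pr[\cP_h]\ge e^{-k}$, and for each $t\ge3$, the price vectors $m$ in window $t$ with $|A(m)\setminus C_{t-2}|<s$ have $\nu$-mass less than $1/k$.
\end{lemma}

\begin{lemma}\label{lem:run}
An exploration attempts at most $L^3$ ranking steps and visits at most $k$ states. Throughout, $|Z|\le3s$ and $|D\setminus F|\le\mu|R|$. There are at most $\exp(L^2\ell_j)\le e^{k/2}$ possible states. The probability that $v$ is typical and its exploration fails is $O(L^{-3})$.
\end{lemma}
\begin{proof}
Each completed ranking step reveals at least $s$ new agents $i$ with $\ph_i(v)=w_j$. By (V1), there are at most $3\ell_j/s\le L^3/2$ such steps. At most $2s$ agents are pinned, and the initial core has at most $3\ell_{j-1}\le s$ agents. Each ranking step adds at most $|R|/L^4$ agents to $D\setminus F$. This proves the first two sentences. A state is specified by $R$, the core with its values, and the sequence of moves and windows. So the logarithm of the number of states is $O(s\ln n)=O(L\ell_j)$.

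Each of the at most $s+L^3$ pinning steps fails with conditional probability below $1/k$. The states with $\Pr[\cP_h]<e^{-k}$ have total probability at most $e^{-k/2}$. At most $2L^4$ windows have $|C_t\setminus C_{t-2}|>|R|/L^4$. Together with Lemma~\ref{lem:collapse}, this shows that each remaining ranking step fails with conditional probability $O(L^{-6})$.
\end{proof}

The next two lemmas are the two sides of the trade-off. In both, $F$ is the final dead set.

\begin{lemma}[Dead Agents Rarely Win at Lower Prices]\label{lem:dead}
The following event has probability at most $1/k$: the exploration succeeds, and for some $j'>j$ more than $2\lambda_{j'}/L$ agents $x\in F$ have $\ph_x(v)=w_{j'}$.
\end{lemma}
\begin{proof}[Proof Sketch]
If the price vectors in which $x$ wins at a lower price are not rich, then most of them have a feature from a short list attached to $x$. Since $\nu_y$ is spread, a random price vector meets the lists of very few agents. By (T4), hardly any node deeper in the tree contains many of those agents.
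\end{proof}

\begin{lemma}[Many High Values Require a Large Dead Set]\label{lem:count}
Fix a set $\Lambda$ of agents. The following event has probability at most $e^{-2\lambda}$: the exploration succeeds, $R(\ph(v))$ has more than $101\lambda$ agents of $\Lambda$ with value $w_j$, and $F\cap\Lambda$ has density at most $\mu$ in the leaf $R_L(\ph(v))$.
\end{lemma}
\begin{proof}[Proof Sketch]
The moves of the procedure can be guessed with probability $e^{-\lambda}$, so it behaves like an algorithm that only queries agents. No child shows many high agents while only an $O(\mu)$ fraction of it has been queried. Once a child stands out from its siblings, it is one of $O(N)$ candidates, and its remaining high agents number $O(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Explore each level $j\le L-1$ separately. Let $F_j$ be the final dead set of level $j$, and let $\Lambda_j=[n]\setminus\bigcup_{d<j}F_d$. By Lemma~\ref{lem:run}, $\Lambda_j$ takes at most $\exp(2L^2\ell_{j-1})\le e^{\lambda_j}$ values. Apply Lemma~\ref{lem:count} to each of them. With probability $1-O(L^{-2})$, the profile is typical, every exploration succeeds, and none of the events in Lemmas~\ref{lem:dead} and~\ref{lem:count} occurs. Consider such a profile.

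The sets $F_j\cap\Lambda_j$ are pairwise disjoint. So at most $\sqrt L$ of them have density above $\mu$ in the leaf $R_L(\ph(v))$. At any other level $j\le L-1$, the agents $i$ with $\ph_i(v)=w_j$ are of three kinds:
\begin{itemize}
\item at most $3\ell_{j-1}\le\lambda_j$ have value above $w_j$, by (V1);
\item at most $2\lambda_j$ lie outside $\Lambda_j$, by Lemma~\ref{lem:dead} applied to the levels before $j$;
\item at most $101\lambda_j$ lie in $\Lambda_j$ and have value $w_j$, by Lemma~\ref{lem:count}.
\end{itemize}
Such a level contributes at most $104$ to $|\ph(v)|$. Each remaining level contributes at most $3\ell_jw_j=3\ln L$. Hence $|\ph(v)|=O(L)$.

On every profile, $|\ph(v)|\le3L\ln L+\sum_jw_j(Y_j-3\ell_j)^+$. By (T5), $\E|\ph(v)|=O(L)$. By Lemma~\ref{lem:prices}(b), the expected welfare of the mechanism is $O(L)$.

For comparison, round the reports down to the grid, maximize welfare with a fixed tie-breaking rule, and charge threshold prices. This mechanism is PIC and IR, and its payments lie on the grid. By Lemma~\ref{lem:prices}(b) and (T5), its expected revenue is $\Omega(L\log L/\log\log L)$. Since $\ln n=\Theta(L^4)$, this gives the stated ratio. For other numbers of agents, take the largest $L$ that fits and add agents who belong to no feasible set.
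\end{proof}

\section{Proof of the Collapse Lemma}\label{sec:collapse}

Fix a ranking step with $\Pr[\cP_h]\ge e^{-k}$. We need two preliminary facts. The first says that the order of the windows is respected by short paths in the tournament.

\begin{lemma}\label{lem:order}
Suppose $m$ comes before $m'$ and a whole window lies between them. Then independent samples $u,u'$ from $\nu$ satisfy $m\to u\to u'\to m'$ with probability at least $\delta=L^{-21}$.
\end{lemma}

The second lets us use many rich sets in one context.

\begin{lemma}\label{lem:lift}
Let $W$ be $E$-rich. Except with probability $e^{-k^8}$, a random context $y$ admits a $(2k^{-10},E)$-spread distribution on $\{m\in W: m^-_i\le y_i\text{ for all }i\notin E\}$. Moreover, every $W$ with $\nu(W)\ge1/k$ is $Z$-rich.
\end{lemma}
\begin{proof}
Let $B$ be the set of contexts that admit no such distribution. Let $y$ be a context from the definition of richness, with distribution $\rho$. Put $\alpha_i=\Pr_{m\sim\rho}[m_i>0]$ for $i\notin E$, and $\alpha_i=0$ for $i\in E$. Then $\alpha_i\le k^{-10}$ and $\sum_i\alpha_i\le k$, so $\|\alpha\|_2^2\le k^{-9}$.

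For $y'\in B$, less than half of the mass of $\rho$ satisfies $m^-\le y'$ outside $E$; otherwise we could condition on this event. Hence $\sum_{i:y_i\ne y_i'}\alpha_i\ge1/2$, and so $d(y,B)\ge k^{9/2}/2$. Talagrand's inequality gives $\Pr[B]\le\exp(2k-k^9/16)\le e^{-k^8}$.

Now suppose $\nu(W)\ge1/k$. The contexts with $\nu_y(W)\ge1/(2k)$ have probability at least $e^{-k}/(2k)\ge e^{-2k}$. For these contexts, $\nu_y$ conditioned on $W$ is $(2k^{-28},Z)$-spread, and its price vectors satisfy $m^-\le y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
Let $W_0$ be the set in the statement, and suppose $\nu(W_0)\ge1/k$. We show that a certain price vector is much less likely than it must be.

\emph{Step 1: a target and a context.}
The support of $\nu$ has at most $(nL+1)^k\le e^{k^2/2}$ elements. So some $m_*$ in window $1$ has $\Pr[v\in\cP_h,\ \ph(v)=m_*]\ge2e^{-k^2}$. With probability at least $e^{-k^2}$, a random context $y$ then satisfies
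\begin{equation}\label{eq:target}
\Pr[v\in\cP_h,\ \ph(v)=m_*\mid v^-=y]\ge e^{-k^2}.
\end{equation}
Step 2 can call on at most $e^{k^4}$ rich sets, since each is determined by at most $k$ price vectors and one agent. By Lemma~\ref{lem:lift}, we can fix a context $y$ that satisfies \eqref{eq:target} and admits the distribution of that lemma for all these sets. Below, \emph{drawing from} a rich set means sampling from this distribution. Note that $y$ agrees with $z$ on $Z$.

\emph{Step 2: a random path to the target.}
Draw $g_0$ from $W_0$, and let $X=A(g_0)\cap C_{t-2}$. For each $x\in X$, independently draw a \emph{witness} from $W(x,t-2)$. Abort if two witnesses coincide. Otherwise arrange them along a directed path, which is possible because every tournament has a Hamiltonian path.

We join $g_0$ to the first witness, and the last witness to $m_*$, using two \emph{connectors} each time. If $X=\emptyset$, we join $g_0$ directly to $m_*$ in this way. In each case a whole window separates the two endpoints $m,m'$. By Lemma~\ref{lem:order}, the price vectors $u$ with $m\to u$ and $\nu\{u':u\to u'\to m'\}\ge\delta/2$ have mass at least $\delta/2$. These are the candidates for the first connector. Given the first connector $u$, the candidates for the second are the $u'$ with $u\to u'\to m'$.

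Draw the connectors one at a time. Before each draw, delete every candidate whose support meets $R(g)\setminus Z$ for a witness or connector $g$ already drawn. Abort if the deleted mass exceeds $\delta/4$. Otherwise the remaining candidates have mass at least $\delta/4\ge1/k$, so they form a $Z$-rich set, and we draw from it.

Unless we abort, we obtain a path
\[
g_0\to g_1\to\dots\to g_r\to g_{r+1}=m_*
\]
with at most $3\ell_j+6\le k$ vertices. If $g_i$ is the witness for $x$, put $X_i=\{x\}$. If $g_i$ is a connector, put $X_i=\emptyset$. Call the path \emph{clean} if
\begin{equation}\label{eq:clean}
\supp g_l\cap R(g_i)\subseteq Z\cup X_i\qquad\text{for all }1\le i\le r\text{ and }l\ne i.
\end{equation}

We obtain a clean path with probability at least $1/2$. Indeed, given the earlier draws, an agent outside $Z\cup X_i$ lies in $R(g_i)$ with probability at most $2k^{-10}$. Supports have size at most $k$, and $\nu$ gives mass at most $k^{-29}$ to the price vectors whose support contains the agent in $X_i$. So each witness or connector causes the deletion of expected mass at most $3k^{-9}$. By Markov's inequality, the deleted mass ever exceeds $\delta/4$ with probability $o(1)$.

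If $g_l$ is a connector drawn after $g_i$, then \eqref{eq:clean} holds by construction. Otherwise $g_l$ is fixed before $g_i$ is drawn, or the two are independent given $g_0$. Then \eqref{eq:clean} fails for this pair with probability at most $2k^{-9}$, and there are at most $k^2$ pairs. Two coinciding witnesses would also violate \eqref{eq:clean}, so this bound covers that case too.

\emph{Step 3: few high values displace the target.}
Fix a clean path. For a set $K$ of agents outside $D$, let $P_i(K)$ be the profile $z\vee g_0^-\vee\dots\vee g_{i-1}^-$ with the agents of $K$ raised to $w_j$. We construct sets $K_1,\dots,K_{r+1}$ such that
\begin{equation}\label{eq:chain}
\ph(P_i(K_i)\vee g_i)\ne g_i .
\end{equation}
They will satisfy $K_1=A(g_0)$ and $K_{i+1}=(K_i\setminus X_i)\cup J_i$, where $J_i\subseteq A(g_i)$ and $|J_i|<s$.

For $i=1$ we have $P_1(K_1)=z\vee g_0$, so \eqref{eq:chain} says that $g_0$ displaces $g_1$.

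Assume \eqref{eq:chain} for some $i\le r$, and let $P=P_i(K_i\setminus X_i)$. Since $X_i\subseteq\supp g_i$, raising the agent in $X_i$ cannot change the price vector $g_i$, by Lemma~\ref{lem:prices}(c). Therefore
\begin{equation}\label{eq:lower}
\ph(P\vee g_i)\ne g_i .
\end{equation}
Put $Q=P\vee g_i\vee g_{i+1}$ and $m=\ph(Q)$. Then $m\ne g_{i+1}$. Otherwise Lemma~\ref{lem:prices}(c) would give $\ph(z\vee g_i\vee g_{i+1})=g_{i+1}$, whereas $g_i$ displaces $g_{i+1}$.

We claim that $R(m)\ne R(g_i)$. Suppose the two nodes are equal, and let $u$ agree with $Q$ on $R(g_i)\cup Z$ and vanish elsewhere. Then $m\le u\le Q$, so $\ph(u)=m$. Choose $v\in\cP_h$ with $\ph(v)=g_i$. Every vertex of the path is at most $z$ on $Z$. Together with \eqref{eq:clean}, this shows that $u$ agrees with $g_i\vee z\le v$ outside $X_i$. Also $u\ge g_i$ and $X_i\subseteq\supp g_i$. So Lemma~\ref{lem:prices}(c) gives $\ph(u)=g_i$, and hence $m=g_i$. Now $g_i\le P\vee g_i\le Q$ gives $\ph(P\vee g_i)=g_i$, contradicting \eqref{eq:lower}. This proves the claim.

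Let $J_i=A(g_i)\cap R(m)$. In the typical profile $v$ just chosen, these agents have value $w_j$, and they lie in the two distinct nodes $R(g_i)$ and $R(m)$. So $|J_i|<s$ by (V2). The profile $P_{i+1}(K_{i+1})\vee g_{i+1}$ is at most $Q$, and it differs from $Q$ only on $A(g_i)\setminus R(m)$, where $m$ vanishes. By Lemma~\ref{lem:prices}(c), its price vector is $m\ne g_{i+1}$. This completes the induction.

Put $K=K_{r+1}$. Then
\begin{equation}\label{eq:kept}
K\subseteq(A(g_0)\setminus X)\cup J_1\cup\dots\cup J_r,
\end{equation}
and each set on the right has fewer than $s$ agents. In particular, $|K|\le k^2$.

Next we check that $P_{r+1}(\emptyset)\le y$. On $Z$, both sides equal $z$. Outside $Z$, the inequality $g_i^-\le y$ holds by the choice of the distributions, except possibly when $g_i$ is a witness and we look at its own agent $x$. There the witness has entry at most $w_{j+1}$, and $y_x\ge w_{j+1}$ because $x\in A(g_0)$. The same inequalities give $y\ge w_{j+1}$ on $K$. Since $K\subseteq R\setminus D$, and the core contains all agents of $R$ with value above $w_j$, the agents of $K$ are hidden in $y$.

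Suppose a profile $v$ has context $y$ and all agents of $K$ are high in $v$. If $\ph(v)=m_*$, then $m_*\le P_{r+1}(K)\vee m_*\le v$, and Lemma~\ref{lem:prices}(c) contradicts \eqref{eq:chain} for $i=r+1$. Hence $\ph(v)\ne m_*$.

\emph{Step 4: such high values are almost always present.}
Let $\rho$ be the distribution of $K$, conditioned on obtaining a clean path. If a nonempty set $I$ is contained in $K$, then by \eqref{eq:kept} we can split $I$ among the at most $k$ drawn price vectors, so that the part assigned to $g$ is a subset of $A(g)$ of size less than $s$. There are at most $k^{|I|}$ ways to split. Each draw is spread given the earlier ones, so each way has probability at most $(2k^{-10}q)^{|I|}$. Therefore
\[
\Pr_{K\sim\rho}[I\subseteq K]\le2(2k^{-9}q)^{|I|}\le(4k^{-9}q)^{|I|}.
\]
If $K=\emptyset$ is possible, Step 3 already contradicts \eqref{eq:target}. Otherwise, the quantity in Janson's inequality satisfies
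\[
\Delta\le\max_K\sum_{\emptyset\ne I\subseteq K}(4k^{-9})^{|I|}\le(1+4k^{-9})^{k^2}-1\le8k^{-7}.
\]
So, given the context $y$, the high agents contain no set in the support of $\rho$ with probability at most $e^{-k^7/16}$. By Step 3, this also bounds the probability that $\ph(v)=m_*$, contradicting \eqref{eq:target}.
\end{proof}

\appendix

\section{Omitted Proofs}\label{sec:omitted}

\subsection{Proof of Lemma~\ref{lem:tree}}

We show that a random tree has each property with probability $1-o(1)$. Property (T1) follows from a Chernoff bound, since there are at most $e^k$ nodes and their expected sizes are at least $\eps^{-L}$.

\paragraph{Properties (T2)--(T4).}
Condition on the tree down to depth $j-1$, and assume that $R$ satisfies (T1). Fix the data of the property: the $s_j$ agents, the set $D$, or the triple consisting of $j'$, $V$ and the lists. We show that each child of $R$ is an exception with probability at most $e^{-\ell_j-1}$. The subtrees of the children are independent, so there are then $N$ exceptions with probability at most $e^{-N}$. There are at most $\exp(n^{\ln n+4})=e^{o(N)}$ choices of the node and the data, so a union bound finishes the proof.

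For (T2), the probability is at most $\eps^{s_j}\le e^{-10\ell_j}$.

For (T3), a given descendant is a random subset of $R$ of expected size at least $\eps^{-L}/2$. By Chernoff bounds, the density of $D$ in it deviates by more than $\mu$ with probability at most $e^{-2k}$. There are at most $e^k$ descendants.

For (T4), put $t=\lceil\ell_{j'}/\ln k\rceil$, so that $4t\le\lambda_{j'}/L$. Fix a child $R'$, a descendant $R''$ at depth $j'$, and a set $A$. Each agent of $R$ lies in $R''$ with probability $\eta$. Suppose $|\Bad(R',A)|\le k^{-9}/\eta$ and $R''$ has $4t$ agents of this set. Then one of two cases holds.

In the first case, $t$ of these agents have a listed set inside $A$. The agents with such a set form a fixed collection, of size at most $k^{-9}/\eta$. So this case has probability at most $k^{-9t}$.

In the second case, $3t$ of these agents have a listed agent in $R'$. Choose one such \emph{partner} for each. A loopless digraph with outdegrees at most one is $3$-colorable, so we can keep $t$ of the agents such that none is the partner of another. Suppose they have $c$ distinct partners. There are at most $(k^{15}/\eta)^c$ ways to choose the $c$ partners together with one kept agent for each. The other $t-c$ kept agents have one of these partners on their lists. All agents with that property belong to $\Bad(R',A)$, so we need only count choices of partners for which there are at most $k^{-9}/\eta$ such agents. The $t$ kept agents lie in $R''$ and the $c$ partners lie in $R'$ with probability $\eta^t\eps^c$. So this case has probability at most
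\[
\sum_{c=1}^t(k^{15}\eps)^c\,k^{-9(t-c)}\le t\,k^{-9t}.
\]
Summing over $R''$ and $A$, the child is an exception with probability at most
\[
e^{2\ell_{j'}}(n+1)^{3\ell_j}(t+1)k^{-9t}\le e^{-2\ell_{j'}}.
\]

\paragraph{Property (T5).}
Take the tree and the profile to be random together. By Markov's inequality, it suffices to show that the failure probabilities and the expected excess are exponentially small in $L$.

The number of agents of value at least $w_j$ in a given node at depth $j$ is binomial with mean at most $2\lambda_j$. Hence $\Pr[Y_j\ge t]\le e^{2\ell_j-t}$ for $t\ge3\ell_j$. This handles (V1) and the expected excess.

The number of agents of value $w_j$ shared by two distinct nodes at depth $j$ is binomial with mean at most $\eps\lambda_j\le\sqrt\eps$. It reaches $s_j$ with probability at most $\eps^{s_j/2}\le e^{-5\ell_j}$, and there are at most $e^{4\ell_j}$ pairs. This handles (V2).

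The counts in (V3) have means between $1/\eps$ and $2\lambda_j\eps^{d-j}$, so Chernoff bounds apply. They also show that, with overwhelming probability, every node at depth $j-1$ has at least $\lambda_j/(2\eps)$ agents of value $w_j$.

For the optimum, put $c=\ln L/(4\ln\ln L)$ and $a_j=\lceil c\lambda_j\rceil$. Reveal the values, and then reveal the tree one depth at a time. Suppose we have reached a node at depth $j-1$ that contains $a_d$ chosen agents of value $w_d$ for each $d<j$, and at least $\lambda_j/(2\eps)$ agents of value $w_j$. A given child keeps all the chosen agents with probability at least $e^{-\lambda_j}$. Independently, it keeps at least $a_j$ agents of value $w_j$ with probability at least
\[
\left(\frac{\lambda_j}{2a_j}\right)^{a_j}(1-\eps)^{\lambda_j/(2\eps)}\ge(3c)^{-a_j}e^{-\lambda_j}\ge e^{-\ell_j/3}.
\]
So some child does both, except with probability $\exp(-e^{\ell_j/2})$. Continuing in this way, we reach a leaf of welfare at least $cL$. For most trees this happens with probability at least $1/2$ over the profile. \qed

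\subsection{Proof of Lemma~\ref{lem:dead}}

Consider a ranking step with $\Pr[\cP_h]\ge e^{-k}$. For $x\in R\setminus Z$, let $t(x)$ be the largest $t$ with $x\notin C_t$, and put $W_x=W(x,t(x))$. This set is not $(Z\cup\{x\})$-rich. So the contexts $y$ that admit a $(k^{-10},Z\cup\{x\})$-spread distribution on $\{m\in W_x:m^-\le y\}$ have probability less than $e^{-2k}$. We discard all profiles that reach some ranking step with such a context, for some $x$. This costs probability at most $e^{k/2}ne^{-2k}$.

Fix any other context $y$, and put $\sigma_x=\nu_y(W_x)$. Note that $\sum_x\sigma_x\le k$. If $\sigma_x<1/(nk^2)$, give $x$ the empty list. Otherwise, peel the restriction of $\nu_y$ to $W_x$, with $Z\cup\{x\}$ exempt and with thresholds $\sigma_x$ times the $k^{-13}$-weights. The \emph{list} of $x$ consists of the features used in this peeling. The lists have three properties.
\begin{itemize}
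\item[(i)] The remainder has mass less than $\sigma_x/k^3$, since otherwise it would give a $(k^{-10},Z\cup\{x\})$-spread distribution. So, except with probability $2/k^2$, a sample $m$ from $\nu_y$ has a feature from the list of every $x$ with $m\in W_x$.
\item[(ii)] The $k^{-13}$-weights of the features on a list sum to at most $1$. In particular, a list has at most $k^{13}$ agents. A listed set $J$ satisfies $\sigma_x(k^{-13}q)^{|J|}\le(k^{-29}q)^{|J|}$, so $|J|\le\ln n$.
\item[(iii)] By (ii) and the spread of $\nu_y$, a sample from $\nu_y$ has a feature from any one given list with probability at most $k^{-16}$.
\end{itemize}

For $j'>j$, put $\eta=\eps^{j'-j+1}$ and $V=\{x\in R:y_x\ge w_{j'}\}$. This set is the same at every step, and $|V|\le k/\eta$ by (V3). By (iii) and Markov's inequality, except with probability $k^{-5}$, at most $k^{-10}/\eta$ agents of $V$ have a listed feature that $m$ has.

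Now merge the lists of this ranking step with those of all earlier ones. The merged lists are determined by $h$ and $y$, since $y$ determines the earlier contexts. Each has at most $k^{14}$ agents. So (T4) singles out at most $LN$ children of $R$ as exceptions, over all $j'$. Any one child $R'$ has at most $4\lambda/q$ hidden agents, and hence
\[
\Pr_{m\sim\nu_y}[R(m)=R',\ |A(m)|\ge s]\le(4\lambda/q)^s(k^{-29}q)^s\le k^{-s}.
\]
A step with $|A(m)|<s$ fails. So the step is completed with $R(m)$ exceptional with probability at most $LNk^{-s}\le k^{-2}$.

There are at most $L^3$ ranking steps, so all the events excluded so far have total probability at most $1/k$. Suppose none occurs and the exploration succeeds. If there was no ranking step, then $F=\emptyset$. Otherwise, use the merged lists of the last ranking step, and let $m=\ph(v)$ and $A=\{i:m_i=w_j\}$. A set listed at any step avoids that step's revealed set, so it is a feature of $m$ at that step exactly when it is contained in $A$. Hence $|\Bad(R(m),A)|\le L^3k^{-10}/\eta\le k^{-9}/\eta$.

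Let $x\in F\setminus Z$ have $m_x=w_{j'}$. At the step that first put $x$ in $F$, the vector $m$ was in a window $t\ge3$ with $x\notin C_t$. Thus $m\in W_x$, and (i) gives $x\in\Bad(R(m),A)$. Also $x\in R_{j'}(m)$. By (T4), there are at most $\lambda_{j'}/L$ such agents. Finally, $|Z|\le3s\le\lambda_{j'}/L$. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

Let $y_0$ be the context of $v$ with nobody revealed. In this proof, ``hidden'' refers to $y_0$. By (T1), a subset of density at most $4\mu$ in a node at depth $j$ has at most $8\mu\lambda/q$ hidden agents in expectation. There are at most $e^k$ pairs of a state and a child $R'$ of its node, and $1/q\ge k^L$. So, except with probability $e^{-2k}$, the context $y_0$ satisfies the following for all such pairs:
\begin{equation}\label{eq:hidden}
\begin{gathered}
\text{if $D\cap\Lambda$ has density at most $4\mu$ in $R'$,}\\
\text{then $D\cap\Lambda\cap R'$ has at most $16\mu\lambda/q$ hidden agents.}
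\end{gathered}
\end{equation}
Fix such a $y_0$ that is the context of some typical profile. Also fix a node $R$ at depth $j-1$. Together they determine the initial state.

\paragraph{Guessing the exploration.}
We generate a random sequence of states and a profile with context $y_0$, as follows. To \emph{sample} a hidden agent is to make it high with probability $q$, independently of the past.
\begin{itemize}
\item At a pinning step, the current context is known, and hence so are the features used in the peeling. Their $k^{-30}$-weights sum to at most $1$. Choose each of them with probability half its weight, choose the remainder with probability $1/2$, and otherwise stop. If a set $J$ is chosen, \emph{declare} its agents high. If an unrevealed hidden agent is chosen, sample it.
\item At a ranking step, choose the window uniformly at random. Then sample the hidden agents that this reveals, one at a time.
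\item Stop when the exploration would stop, or when no profile reaches the current state with the current context. Then sample all remaining hidden agents.
\end{itemize}
Let $v$ have context $y_0$, and suppose its exploration starts at $R$ and succeeds. The factor $q^{|J|}$ in the weight of a set $J$ equals the probability that its agents are high. So the process generates $v$ together with its actual exploration with probability at least
\begin{equation}\label{eq:guess}
\Pr[v\mid y_0]\cdot(2k^{30})^{-2s}(2L^{10})^{-L^3}\ge\Pr[v\mid y_0]\cdot e^{-\lambda}.
\end{equation}
Here we used $s\ln k=O(\lambda\ln L/L)$.

\paragraph{Two unlikely events.}
Call a child of $R$ \emph{exposed} at a state if it is not balanced for $D\cap\Lambda$, if it is not balanced for $F\cap\Lambda$, or if at least $s$ agents are pinned and it contains them all. By (T2) and (T3), at most $3N$ children are exposed at any state. They are known as soon as the move into the state is chosen, before any agent is sampled for that move. Consider the following events in the guessing process.
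\begin{itemize}
\item[(E1)] For some child $R'$, at least $50\lambda$ of the first $\lfloor16\mu\lambda/q\rfloor$ agents sampled from $\Lambda\cap R'$ are high.
\item[(E2)] For some visited state and some child $R'$ exposed at it, at least $50\lambda$ agents of $R'$ are sampled high during or after the move into that state.
\end{itemize}
Event (E1) has probability at most $L^\lambda(16e\mu/50)^{50\lambda}\le L^{-24\lambda}$. Each child has at most $4\lambda/q$ hidden agents, so (E2) has probability at most $3Nk(4e/50)^{50\lambda}$. The sum is at most $e^{-10\lambda}$. By \eqref{eq:guess}, given $y_0$, the actual exploration starts at $R$, succeeds, and exhibits (E1) or (E2) with probability at most $e^{-9\lambda}$. Summing over the at most $e^{2\ell_{j-1}}$ nodes $R$ and adding $e^{-2k}$ gives at most $e^{-2\lambda}$.

\paragraph{Counting.}
Suppose the exploration succeeds, neither event occurs, and the final $F\cap\Lambda$ has density at most $\mu$ in the leaf $R_L(\ph(v))$. The child $R'=R(\ph(v))$ contains all pinned agents, so it is exposed at the last state. Consider the first state at which it is exposed. Fewer than $50\lambda$ of its agents are sampled high during or after the move into that state. At most $2s\le\lambda$ agents are ever declared high.

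If there is a preceding state, then $R'$ is balanced there for both sets. At that state, $F\cap\Lambda$ has density at most $\mu$ in the leaf, and hence at most $2\mu$ in $R$. By Lemma~\ref{lem:run}, $D\cap\Lambda$ has density at most $3\mu$ in $R$, and hence at most $4\mu$ in $R'$. By \eqref{eq:hidden} and the absence of (E1), fewer than $50\lambda$ agents of $\Lambda\cap R'$ had been sampled high by then. In total, $\Lambda\cap R'$ has at most $101\lambda$ agents of value $w_j$. \qed

\subsection{Proof of Lemma~\ref{lem:order}}

Let $I$ be the interval strictly between $m$ and $m'$, and let $\gamma=\nu(I)\ge L^{-10}/2$. Put $I_1=\{u\in I:m\to u\}$ and $I_2=\{u\in I:u\to m'\}$. Moving $m$ past a prefix of $I$ cannot improve the order, so $I_1$ has at least half the mass of every prefix of $I$. Likewise, $I_2$ has at least half the mass of every suffix. Let $a=\nu(I_1\cap I_2)$. Then $\nu(I\setminus(I_1\cup I_2))\le a$. It suffices to show that the arcs from $I_1$ to $I_2$ have product mass $\Omega(\gamma^2)$.

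If $a\ge\gamma/100$, the arcs inside $I_1\cap I_2$ already have mass at least $a(a-k^{-29})/2=\Omega(\gamma^2)$.

Otherwise, split $I$ into a prefix and a suffix, each of mass at least $0.49\gamma$. The prefix has mass at least $0.24\gamma$ in $I_1$, and the suffix has mass at least $0.23\gamma$ in $I_2\setminus I_1$. So the pairs $(u,u')$ with $u\in I_1$ before $u'\in I\setminus I_1$ have mass at least $0.05\gamma^2$. Moving $I_1$ behind the rest of $I$ reverses exactly these pairs. By optimality, at least half of their mass has $u\to u'$. The pairs with $u'\notin I_2$ account for at most $a\gamma\le0.01\gamma^2$. This leaves mass at least $0.015\gamma^2$ on arcs from $I_1$ to $I_2$. \qed

\end{document}
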